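\documentclass[aps,prd,twocolumn,letterpaper]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ec}{\mathrm{e}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Shi}{Shi}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title{Single-shot detection of UV cutoffs on a sphere with particle detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A minimal length can be modelled by a bandlimit on a quantum field. Shalabi, Henderson and Mann found that on $\mathbb{R}\times S^2$ two antipodal, $\delta$-switched particle detectors can be an order of magnitude more sensitive to a bandlimit $\ell\le L$ than one. We show that at fixed coupling the sensitivity of their protocol still falls at least as fast as $\exp(-aL^{2/3})$, and that it can be raised to its absolute maximum. If each detector is switched on again after one circumnavigation time, the field decouples exactly, whatever its state, and leaves a noiseless phase on the detectors. For every $L$ and every coupling, Gaussian detectors of finite size then identify the bandlimit in one run with zero error. We also give a test that needs no knowledge of $L$: for pointlike detectors its excitation probability is $0$ for every finite bandlimit and $1$ for none, and we bound the finite-size error explicitly. A variant measures $L$ with the fewest possible binary readouts. Finally, we prove that compactness is not enough. In a periodic cavity of two or more spatial dimensions, no finite sequence of $\delta$-switchings of Gaussian detectors achieves zero error, and the sensitivity of any fixed sequence obeys the same stretched-exponential bound.
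\end{abstract}
\maketitle

\section{Introduction}

Many approaches to quantum gravity suggest that there is a shortest resolvable length \cite{Hossenfelder}. One simple way to build such a length into a field theory is to discard all modes above some frequency. By sampling theory, the resulting bandlimited field has equivalent continuous and discrete descriptions \cite{KempfMartin,Kempf}. It is then natural to ask whether a local experiment could tell this field from an ordinary one.

Unruh-DeWitt (UDW) detectors \cite{Unruh,DeWitt} make the question precise. A hard cutoff is known to let them signal acausally \cite{Jonsson,MM}, and it changes their response and the entanglement they harvest \cite{HM}. Related effects occur for a covariant cutoff \cite{Funai}. These signatures are typically small corrections that fade as the cutoff is raised.

Shalabi, Henderson and Mann \cite{SHM} used geometry to enlarge the signature. They coupled two Gaussian detectors, once each, to a conformal scalar field on $\mathbb{R}\times S^2$. Their figure of merit, which we call the sensitivity, is the change in a transition probability caused by the bandlimit $\ell\le L$. With the second detector at the antipodal focus of the first, they found numerically a gain of up to an order of magnitude over a single detector. They attributed this to compactness and conjectured a similar effect in a flat periodic cavity. To our knowledge theirs is the strongest result for this problem.

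The obstacle that remains is noise. A detector small enough to resolve the cutoff becomes strongly entangled with the field, and its state approaches the maximally mixed one \cite{SHM,HP}. Here we remove this noise completely. Each detector is switched on a second time, one circumnavigation time later, in what we call an echo sequence. For the same field and profiles as in \cite{SHM} we obtain the following.
\begin{enumerate}
\item Without the echo, the sensitivity at fixed coupling is at most $C\exp(-aL^{2/3})$ for all detector sizes, positions and delays.
\item With the echo, every bandlimit can be detected in a single run with zero error, at any coupling and in any state of the field.
\item One setting of the apparatus, independent of $L$, separates all bandlimits from the absence of one. Its error is $O(\sigma^4L^4)$ for detectors of width $\sigma$. At the coupling used in \cite{SHM} the sensitivity for pointlike detectors exceeds $0.997$ for every $L$.
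\item In periodic cavities of dimension $d\ge2$, and on every real analytic closed surface other than a sphere or projective plane, no finite sequence of switchings achieves zero error. No fixed sequence escapes the decay in item 1.
\end{enumerate}

Several of our tools come from earlier work. The exact treatment of $\delta$-switching is due to Simidzija and Mart\'in-Mart\'inez \cite{SM}, and repeated switchings were considered in \cite{SJM}. Closing a loop in phase space so that only a phase survives is the principle of geometric gates for trapped ions \cite{Milburn,Sorensen,GZC}. Pikovski \emph{et al.}\ \cite{Pikovski} proposed a four-pulse loop of a single oscillator to test for a deformed commutator. What we add is that four local kicks close the loop for all modes on the sphere at once, that the phase they leave identifies the cutoff with certainty, and that this fails in the geometries of item 4.

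In section~\ref{sec:model} we give the final state for an arbitrary sequence of switchings, and in section~\ref{sec:setup} we specify the detector profiles. Section~\ref{sec:once} bounds the protocol of \cite{SHM}. Section~\ref{sec:echo} contains our results for the echo sequence, and section~\ref{sec:other} treats other spacetimes. We conclude in section~\ref{sec:conc}. The longer derivations are in the appendices.

\section{The UDW detector model and repeated $\delta$ switching}
\label{sec:model}

\subsection{General spacetime}

We work on an ultrastatic spacetime $\mathbb{R}\times\Sigma$, where $\Sigma$ is a closed connected Riemannian manifold of dimension $d$. The field is
\begin{equation}
\hat\phi(x,t)=\sum_k\frac{u_k(x)}{\sqrt{2\omega_k}}\left(\ec^{-\iu\omega_kt}\hat a_k+\ec^{\iu\omega_kt}\hat a_k^\dagger\right).
\end{equation}
The $u_k$ are real orthonormal eigenfunctions of a nonnegative operator $-\nabla^2+V$, with eigenvalues $\omega_k^2$. The smooth function $V$ contains any mass and curvature coupling. A zero mode, if present, is omitted. A bandlimit $\Lambda$ keeps the modes with $\omega_k\le\Lambda$, and $\Lambda=\infty$ denotes the ordinary field.

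Detector $D$ has states $\ket g$ and $\ket e$, gap $\Omega_D$, and monopole moment $\hat\mu_D(t)=\ec^{\iu\Omega_Dt}\ket e\bra g+\mathrm{H.c.}$ It couples to $\hat\Phi_D(t)=\int_\Sigma F_D(x)\hat\phi(x,t)\,dx$, where the profile centred at $x_D$ is
\begin{equation}
F_D(x)=\sum_kc_D(\omega_k)\,u_k(x_D)u_k(x).
\end{equation}
A term $\eta_D\delta(t-t_j)$ in the switching function, with coupling constant $\lambda_D$, produces the unitary kick
\begin{equation}
\exp\left[-\iu\gamma_D\,\hat\mu_D(t_j)\otimes\hat\Phi_D(t_j)\right],\qquad \gamma_D=\lambda_D\eta_D .
\end{equation}

By a protocol we mean $n$ kicks at distinct events $(t_j,x_j)$, with $t_1\le\dots\le t_n$, applied to any finite set of detectors. We write $\gamma_j>0$, $\hat\mu_j$, $\hat\Phi_j$ and $c_j$ for the data of the $j$th kick. Finite-dimensional ancillas and unitary controls between kicks are allowed. They can be absorbed into the $\hat\mu_j$, of which we then know only that $\hat\mu_j^2=1$.

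Let the detectors start in the state $\hat\rho_0$ and the field in the vacuum. As shown in Appendix A, the detectors end in the state
\begin{equation}
\hat\rho_\Lambda=\sum_{s,r}\ec^{-Q_\Lambda(s,r)}\,\hat E_s\hat\rho_0\hat E_r^\dagger .
\label{rho}
\end{equation}
Here $s$ and $r$ run over the $2^n$ sequences with entries $\pm\gamma_j$, and each $\hat E_s$ is a product of projectors independent of $\Lambda$. With $\delta_j=s_j-r_j$,
\begin{align}
Q_\Lambda&=\half\sum_j\delta_j^2W_{jj}+\sum_{i<j}\delta_j\left(s_iW_{ji}-r_iW_{ij}\right),
\label{Q}\\
W_{ij}&=\sum_{\omega_k\le\Lambda}\frac{c_i(\omega_k)c_j(\omega_k)}{2\omega_k}u_k(x_i)u_k(x_j)\ec^{-\iu\omega_k(t_i-t_j)} .
\label{W}
\end{align}
The real part,
\begin{equation}
\re Q_\Lambda=\sum_{\omega_k\le\Lambda}\frac1{4\omega_k}\Big|\sum_j\delta_jc_j(\omega_k)u_k(x_j)\ec^{\iu\omega_kt_j}\Big|^2,
\label{ReQ}
\end{equation}
is nonnegative and nondecreasing in $\Lambda$. It measures the noise.

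The detection criterion of \cite{SHM} is the sensitivity $S$, built from the transition probability $P_B$ of a detector $B$. It is bounded by the trace distance $\mathcal D$:
\begin{equation}
S=|P_{B,\infty}-P_{B,\Lambda}|\le\mathcal D=\half\|\hat\rho_\infty-\hat\rho_\Lambda\|_1\le1 .
\end{equation}
For equally likely hypotheses, the best measurement on one run errs with probability $(1-\mathcal D)/2$ \cite{Helstrom}.

\subsection{Spherical spacetime}

For a conformally coupled field on the unit sphere, $V=1/4$ and $\omega_\ell=\ell+\half$ \cite{LO}. We label the bandlimit by the largest angular momentum $L$, called $\ell_{max}$ in \cite{SHM}, and write $c_\ell^D=c_D(\omega_\ell)$. For detectors an angle $\theta$ apart, the addition theorem gives
\begin{equation}
W_{ij}=\frac1{4\pi}\sum_{\ell\le L}c^i_\ell c^j_\ell P_\ell(\cos\theta)\,\ec^{-\iu(\ell+1/2)(t_i-t_j)} .
\label{Wsphere}
\end{equation}
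Hence $\gamma_A\gamma_B[\hat\Phi_A(0),\hat\Phi_B(T)]=\iu\Theta_L$, where
\begin{equation}
\Theta_L=\frac{\gamma_A\gamma_B}{2\pi}\sum_{\ell\le L}c^A_\ell c^B_\ell P_\ell(\cos\theta)\sin\left[(\ell+\half)T\right].
\label{Theta}
\end{equation}

\section{Setup}
\label{sec:setup}

On the sphere we use the unsqueezed Gaussian profile of \cite{SHM}, $F=\kappa\,\ec^{\kappa\cos\theta}/(4\pi\sinh\kappa)$. Its width is $\sigma=\kappa^{-1/2}$ and its coefficients are
\begin{equation}
c_\ell=\frac{I_{\ell+1/2}(\kappa)}{I_{1/2}(\kappa)} .
\end{equation}
In Appendix B we show that $c_0=1$, that $c_\ell$ is positive and decreasing in $\ell$, and that
\begin{equation}
1-c_\ell^2\le\frac{\ell(\ell+1)}{\kappa},\qquad
\sum_{\ell=0}^\infty(2\ell+1)c_\ell^2=\kappa\coth\kappa .
\label{cfacts}
\end{equation}

On a general $\Sigma$ we use the heat kernel profile $c_\sigma(\omega)=\ec^{-\sigma^2\omega^2/2}$. For a massless field in a periodic cavity this is the periodized Gaussian. Both families have the following properties, checked for the first in Appendix B.
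\begin{itemize}
\item[(P1)] $0<c_\sigma(\omega)\le1$, and $c_\sigma$ is nonincreasing in $\omega$.
\item[(P2)] $c_\sigma(\omega)\ge1-\sigma^2\omega^2/2$.
\item[(P3)] $c_\sigma(\omega)\le\exp[-\min(\sigma^2\omega^2,\omega)/13]$ for $\omega\ge2$.
\item[(P4)] $c_{\sigma'}(\omega)/c_\sigma(\omega)\to0$ as $\omega\to\infty$ if $\sigma'>\sigma$.
\end{itemize}
Within a protocol all profiles belong to one family, but their widths may differ.

\section{Results for one switching per detector}
\label{sec:once}

We first establish the benchmark. In the protocol of \cite{SHM}, both detectors start in the ground state, $A$ is kicked at time $0$, and $B$ at time $T$. Appendix A gives
\begin{equation}
\begin{gathered}
P_{B,L}=\half\left(1-f_L\cos2\Theta_L\right),\\
f_L=\exp\Big[-\frac{\gamma_B^2}{2\pi}\sum_{\ell\le L}(c_\ell^B)^2\Big].
\end{gathered}
\label{PBonce}
\end{equation}
(The exponent agrees with \cite{TG} and is twice that in Eq.~(53) of \cite{SHM}. None of our conclusions depends on this factor.) Both $P_{B,L}$ and $P_{B,\infty}$ lie within $f_L/2$ of $1/2$, so $S\le f_L<1$.

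Let $N=L+1\ge2$. Suppose first that $B$ is small, with $\kappa_B\ge N^{4/3}$, and put $q=\lfloor N^{2/3}\rfloor$. By \eqref{cfacts},
\begin{equation}
\sum_{\ell<q}(c_\ell^B)^2\ge q-\frac{q^3}{3\kappa_B}\ge\frac{2q}3 ,
\end{equation}
so $S\le\exp(-\gamma_B^2q/3\pi)$. Suppose instead that $\kappa_B<N^{4/3}$. Then (P3) gives $c_\ell^B\le\exp(-\omega_\ell^{2/3}/13)$ for $\ell>L$, and
\begin{align}
S&\le\half|f_\infty-f_L|+|\Theta_\infty-\Theta_L|\nonumber\\
&\le\frac{\gamma_B^2+2\gamma_A\gamma_B}{4\pi}\sum_{\ell>L}\ec^{-\omega_\ell^{2/3}/13}.
\end{align}
Together the two cases give
\begin{equation}
\sup_{\kappa_A,\kappa_B,\theta,T}S\le C\,\ec^{-aL^{2/3}},
\label{benchmark}
\end{equation}
where $C,a>0$ depend only on the couplings.

A small detector is therefore overwhelmed by noise, while a large one hardly couples to the missing modes. This accounts for the optimal size observed in \cite{SHM}. It also shows that, even with antipodal focusing, the number of runs needed must grow at least as $\exp(aL^{2/3})$.

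\section{Results for the echo sequence}
\label{sec:echo}

\subsection{Exact decoupling of the field}

Every frequency on the sphere is a half-odd integer. With or without a bandlimit,
\begin{equation}
\hat\Phi_D(t+2\pi)=-\hat\Phi_D(t).
\end{equation}
Choose the gaps to be integers, with zero allowed, so that $\hat\mu_D(t+2\pi)=\hat\mu_D(t)$. A kick at time $t+2\pi$ is then the inverse of the same kick at time $t$.

The echo sequence kicks $A$ at times $0$ and $2\pi$, and $B$ at times $T$ and $T+2\pi$, where $0<T<2\pi$. Set
\begin{equation}
\hat X=-\iu\gamma_A\hat\mu_A(0)\hat\Phi_A(0),\quad
\hat Y=-\iu\gamma_B\hat\mu_B(T)\hat\Phi_B(T).
\end{equation}
The two monopoles commute, so $[\hat Y,\hat X]=\iu\Theta_L\hat\mu_A(0)\hat\mu_B(T)$, and this operator commutes with $\hat X$ and $\hat Y$. The Weyl relations then give
\begin{equation}
\hat U=\ec^{-\hat Y}\ec^{-\hat X}\ec^{\hat Y}\ec^{\hat X}
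=\exp\left[\iu\Theta_L\hat\mu_A(0)\hat\mu_B(T)\right]\otimes1_\phi .
\label{echo}
\end{equation}

No field operator remains. The result holds for every initial state of the field, and the field ends exactly as if the detectors had been absent. Repeating the sequence $K$ times with period $4\pi$ multiplies the phase by $K$. From now on $\Theta_L$ denotes \eqref{Theta} with $\gamma_A\gamma_B$ replaced by
\begin{equation}
G=K\gamma_A\gamma_B .
\end{equation}
Starting from their ground states, the detectors end in the pure state
\begin{equation}
\cos\Theta_L\ket{gg}+\iu\ec^{\iu\Omega_BT}\sin\Theta_L\ket{ee},
\label{final}
\end{equation}
so that
\begin{equation}
P_{B,L}=\sin^2\Theta_L .
\label{PBecho}
\end{equation}
This is \eqref{PBonce} with the noise factor $f_L$ replaced by $1$. In the rest of this section the detectors have equal sizes and $T=\pi$.

\subsection{Zero-error detection with antipodal detectors}
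\label{sec:antipodal}

Take the arrangement of \cite{SHM}, $\theta=T=\pi$. Since $P_\ell(-1)=\sin[(\ell+\half)\pi]=(-1)^\ell$, all modes contribute with the same sign:
\begin{equation}
\Theta_L=\frac G{2\pi}\sum_{\ell\le L}c_\ell^2 .
\label{count}
\end{equation}
The tail $\sum_{\ell>L}c_\ell^2$ is continuous in $\kappa$, because (P3) makes the series converge locally uniformly. By \eqref{cfacts} it tends to $0$ as $\kappa\to0$ and to infinity as $\kappa\to\infty$. Some finite $\kappa$ therefore gives $\Theta_\infty-\Theta_L=\pi/2$. The two final states \eqref{final} have overlap $\cos(\Theta_\infty-\Theta_L)$, so for this size
\begin{equation}
\mathcal D=1 .
\end{equation}
\emph{For every $L$ and all nonzero couplings, one echo sequence with Gaussian detectors of suitable finite size distinguishes the bandlimited field from the ordinary one with zero error.}

If $G$ can also be chosen, it is enough to read out $B$ in its energy basis. The ratio $\sum_{\ell\le L}c_\ell^2/\sum_\ell c_\ell^2$ goes continuously from $1$ to $0$ as $\kappa$ goes from $0$ to $\infty$. Choose $\kappa$ so that it equals $1/2$, and take $G=2\pi^2/\sum_\ell c_\ell^2$. Then $\Theta_\infty=\pi$ and $\Theta_L=\pi/2$, whence
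\begin{equation}
P_{B,\infty}=0,\qquad P_{B,L}=1,\qquad S=1 .
\end{equation}

These detectors need not be much smaller than the cutoff length. With $N=L+1$, Eq.~\eqref{cfacts} gives
\begin{equation}
2N\ge\sum_\ell c_\ell^2\ge\sum_{\ell<3N}c_\ell^2\ge3N-\frac{9N^3}{\kappa},
\end{equation}
and so $\sigma\ge1/(3N)$. Nor need the cutoff be sharp. Both constructions work unchanged if it multiplies the $\ell$th term of \eqref{count} by a known $h_\ell\in[0,1]$, with $h_0=1$ and $\sum_\ell h_\ell<\infty$.

\subsection{One test for all bandlimits}
\label{sec:universal}

So far the detectors were tuned to the value of $L$ being tested. To remove this dependence, put both at the same point, $\theta=0$, and set $G=2\pi^2$. Then
\begin{equation}
\Theta_L=\pi\sum_{\ell\le L}(-1)^\ell c_\ell^2 .
\label{grandi}
\end{equation}
For pointlike detectors this is $\pi$ times the series $1-1+1-\cdots$. Every partial sum is an integer, so any bandlimit leaves the detectors in their ground states. Without a bandlimit the profile itself regulates the series, whose value is then $1/2$, and both detectors are excited.

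To make this precise, write $c_\ell^2=1-d_\ell$. The $d_\ell$ are nonnegative and nondecreasing, so $|\sum_{\ell\le L}(-1)^\ell d_\ell|\le d_L$. Thus $\Theta_L$ lies within $\pi L(L+1)/\kappa$ of a multiple of $\pi$. For the full series we show in Appendix C that
\begin{equation}
0\le\sum_{\ell=0}^\infty(-1)^\ell c_\ell^2-\frac12\le\frac3{4\kappa}.
\label{halfsum}
\end{equation}
Inserting these estimates in \eqref{PBecho} gives, \emph{for every $\kappa>0$, every finite $L$ and every state of the field,}
\begin{equation}
P_{B,L}\le\frac{\pi^2L^2(L+1)^2}{\kappa^2},\qquad
P_{B,\infty}\ge1-\frac{9\pi^2}{16\kappa^2}.
\label{main}
\end{equation}

One apparatus thus rules in or out all bandlimits with $L\ll1/\sigma$ in a single run. In the pointlike limit it does so for every finite $L$ with no error. The limits $\kappa\to\infty$ and $L\to\infty$ do not commute, because the pointlike commutator contains a term that never decays:
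\begin{equation}
\sum_{\ell\le L}\sin[(\ell+\half)T]=\frac{1-\cos[(L+1)T]}{2\sin(T/2)} .
\end{equation}
The first term is the usual timelike tail of the commutator, and the second comes from the edge of the band. In \eqref{PBonce} the second term is hidden by $f_L$.

Strong coupling is not required, since only the product $G=K\gamma_A\gamma_B$ matters. For general $G$, let $\zeta$ be the distance from $G/4\pi$ to the nearest odd multiple of $\pi/2$. As $\kappa\to\infty$ we have $P_{B,\infty}\to\cos^2\zeta$, while $P_{B,L}$ tends to $0$ or $\sin^22\zeta$. Hence
\begin{equation}
\lim_{\kappa\to\infty}S\ge1-5\zeta^2\qquad\text{for all }L .
\end{equation}
The coupling of \cite{SHM} is $\gamma_A=\gamma_B=1$ in units where $\eta$ and the radius equal one. With $K=20$ we have $\zeta=5/\pi-\pi/2<0.021$, so the sensitivity exceeds $0.997$ for every $L$. This should be compared with \eqref{benchmark}. Because $\pi^2$ is irrational, other choices of $K$ bring it arbitrarily close to $1$.

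\subsection{Measuring the bandlimit}

Equation \eqref{count} counts the shells below the cutoff, so $L$ can be read off by iterative phase estimation \cite{GN,Cleve}. Suppose that $N=L+1\le2^p$. Use gapless antipodal detectors with $\gamma_A\gamma_B=\pi^2/2^{p-1}$, and keep $A$ in the $+1$ eigenstate of $\hat\mu_A$.

In round $j=0,\dots,p-1$, prepare $B$ in $\ket g$ and apply $K=2^{p-1-j}$ echo sequences. This acts on $B$ as $\exp(\iu\Theta_L\hat\mu_B)$, where
\begin{equation}
\Theta_L=\frac{\pi(N-\Delta)}{2^{j+1}},\qquad 0\le\Delta=\sum_{\ell\le L}d_\ell\le\frac{N^3}{3\kappa}.
\end{equation}
The earlier rounds have supplied $N_j=N\bmod2^j$. Apply $\exp(-\iu\pi N_j\hat\mu_B/2^{j+1})$ and measure $B$. Modulo $\pi$, the total angle is $\pi b_j/2-\pi\Delta/2^{j+1}$, where $b_j$ is the $j$th binary digit of $N$. The outcome therefore equals $b_j$ except with probability at most $(\pi\Delta/2^{j+1})^2$.

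Summing over rounds, we obtain $N\bmod2^p$, and hence $L$, with failure probability at most
\begin{equation}
\frac{\pi^2(L+1)^6}{27\kappa^2}.
\end{equation}
This uses $p$ binary readouts, the minimum that can distinguish $2^p$ values.

\subsection{Imperfect echoes}

The test of section~\ref{sec:universal} survives a departure from the exact conformal spectrum. Let $\omega_\ell^2=(\ell+\half)^2+M^2$, with the same profiles, the field in its vacuum, and $K=1$. In Appendix C we show that $P_B$ differs from its value at $M=0$ by at most
\begin{equation}
\frac{\pi^3}4M^2+\left(\frac{\pi^3\gamma_B^2}8+\frac{9\pi^5}{16}\right)M^4 .
\label{mass}
\end{equation}
This bound is uniform in $\kappa$ and in $L\le\infty$.

Timing errors are also controlled. Equations \eqref{Wsphere} and \eqref{cfacts} give $|\partial W_{ij}/\partial t_i|\le\kappa\coth\kappa/8\pi$. Also, $|\ec^{-Q}-\ec^{-Q'}|\le|Q-Q'|$ when both real parts are nonnegative. Suppose the kick times of gapless detectors are shifted by at most $\tau$, without changing their order. By \eqref{rho}, any probability in the vacuum then changes by at most $C\tau\kappa\coth\kappa$, where $C$ depends only on the couplings and the number of kicks. For $\kappa$ of order $L^2$, a precision of order $L^{-2}$ suffices.

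\section{Periodic cavities and other spacetimes}
\label{sec:other}

\subsection{Spacetimes with an echo}

The derivation of \eqref{echo} needs only that $\hat\mu_D\hat\Phi_D$ change sign after a time $2\pi$. If all frequencies are integers, this is arranged by taking half-odd-integer gaps. The echo therefore also works for a massless field on a ring of circumference $2\pi$, and for a conformal field on any unit sphere $S^d$, where $\omega_\ell=\ell+(d-1)/2$. For two detectors at the same point, $\Theta_\infty-\Theta_\Lambda$ is a sine series in $T$ with positive coefficients, so it is not identically zero. A suitable choice of $T$ and $G$ makes it $\pi/2$, and again $\mathcal D=1$.

\subsection{Spacetimes without an echo}

Now let $d\ge2$, and define
\begin{equation}
w_\nu(t;x,x')=\sum_{\omega_k\le\nu}\frac{\cos\omega_kt}{2\omega_k}\,u_k(x)u_k(x').
\end{equation}
By the local Weyl law \cite{Hormander}, $w_\nu(0;x,x)$ is asymptotic to a positive multiple of $\nu^{d-1}$. We call the events $(t,x)$ and $(t',x')$ \emph{UV-independent} if
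\begin{equation}
w_\nu(t-t';x,x')=o(\nu^{d-1})\qquad(\nu\to\infty).
\label{indep}
\end{equation}
The noise generated at one such event cannot be cancelled at the other.

Consider any protocol whose events are pairwise UV-independent, with the field initially in the vacuum. In Appendix D we prove two statements.

(i) \emph{For any couplings and any positive widths, there is an $\epsilon>0$ such that, for all $\Lambda$,}
\begin{equation}
\hat\rho_\infty\ge\epsilon\,\hat\rho_\Lambda .
\label{nogo1}
\end{equation}
It follows that $\mathcal D\le1-\epsilon$. Moreover, every outcome that can occur with a cutoff can also occur without one.

(ii) \emph{There are $C,a>0$, depending only on $\Sigma$, $V$, the events and the couplings, such that}
\begin{equation}
\mathcal D\le C\,\ec^{-a\Lambda^{2/3}}
\label{nogo2}
\end{equation}
\emph{for all widths, gaps, controls and initial detector states.} For $d=2$ the power $2/3$ cannot be improved.

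In Appendix E we show that two events are UV-independent whenever the null geodesics joining them form a set of directions of measure zero. This holds for \emph{all} pairs of distinct events if $\Sigma$ is real analytic with infinite fundamental group. Statements (i) and (ii) therefore apply to every protocol in a flat periodic cavity of any shape with $d\ge2$. They also apply on every real analytic closed surface that is not topologically a sphere or a projective plane.

For the conformal field on $S^2$, two distinct events are UV-independent unless they are at the same point and a multiple of $2\pi$ apart in time. Repeating a kick at such an interval is thus necessary for the results of section~\ref{sec:echo}. Antipodal focusing alone does not suffice, however many detectors are used.

These results limit what the conjecture of \cite{SHM} can deliver. They do not exclude a relative gain from a second detector in a cavity. They show that for $d\ge2$ a fixed protocol still obeys \eqref{nogo2}, and that none reaches certainty.

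The couplings must be held fixed in (ii). If they may be retuned for each $\Lambda$, one can suppress the noise by sending $\gamma_B\to0$ at fixed $\gamma_A\gamma_B$, as is done for communication channels \cite{Landulfo,TG}. Then $\mathcal D$ can approach $1$ as $\gamma_A$ diverges, but by (i) it never attains that value.

\section{Conclusions}
\label{sec:conc}

We have shown that the sensitivity of particle detectors to a bandlimit on $\mathbb{R}\times S^2$ can be made equal to one, its largest possible value. In the protocol of \cite{SHM} it is at most $C\exp(-aL^{2/3})$. The extra ingredient is a repeated switching of each detector, which returns the field to its initial state and leaves only the commutator imprinted on the detectors. The same sequence gives one test for all bandlimits, Eq.~\eqref{main}, and a digit-by-digit measurement of $L$.

We have also identified the property of the spacetime that is needed. A positive fraction of the light rays leaving one switching event must reconverge at another. The sphere has this property, whereas a periodic cavity with $d\ge2$ does not, although both are compact.

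The scheme has real costs. The detectors must stay coherent for several circumnavigation times, and the tests of sections~\ref{sec:universal} and V\,D need profiles narrower than the cutoff length. Energy is stored in the field between kicks, although all of it is returned. The test for all bandlimits relies on a sharp band edge. We have also treated only the conventional bandlimit. The covariant one modifies time ordering and leaves the commutator unchanged \cite{Funai}, so it requires a separate analysis.

Two questions remain open. One is whether an approximate echo gives a sensitivity that does not decay on every surface whose geodesics are all closed. The other is how the constants in \eqref{nogo2} depend on the duration of a protocol in a cavity, where approximate revivals occur at very long times.

\onecolumngrid
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

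\section*{Appendix A: The final state for a sequence of kicks}

Let $\hat\Pi_j(s_j)$ project onto the eigenvalue $s_j=\pm\gamma_j$ of $\gamma_j\hat\mu_j$. The $j$th kick is $\sum_{s_j}\hat\Pi_j(s_j)\otimes\ec^{-\iu s_j\hat\Phi_j}$, so
\begin{equation}
\hat U=\sum_s\hat E_s\otimes\hat V_s,\qquad
\hat E_s=\hat\Pi_n(s_n)\cdots\hat\Pi_1(s_1),\qquad
\hat V_s=\ec^{-\iu s_n\hat\Phi_n}\cdots\ec^{-\iu s_1\hat\Phi_1}.
\end{equation}
Tracing out the field gives \eqref{rho} with $\ec^{-Q(s,r)}=\bra0\hat V_r^\dagger\hat V_s\ket0$. This is a discrete Feynman-Vernon influence functional \cite{FV}; see \cite{HP} for a version with gapless detectors. For operators linear in the field,
\begin{equation}
\langle\ec^{\hat X_1}\cdots\ec^{\hat X_m}\rangle=\exp\Big(\half\sum_a\langle\hat X_a^2\rangle+\sum_{a<b}\langle\hat X_a\hat X_b\rangle\Big).
\end{equation}
With $W_{ij}=\langle\hat\Phi_i\hat\Phi_j\rangle$ this gives
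\begin{equation}
Q=\half\sum_j(s_j^2+r_j^2)W_{jj}+\sum_{i<j}\left(r_ir_jW_{ij}+s_is_jW_{ji}\right)-\sum_{i,j}r_is_jW_{ij},
\end{equation}
which rearranges to \eqref{Q}. Its real part is $\half\sum_{i,j}\delta_i\delta_j\re W_{ij}$, which is \eqref{ReQ}.

Now take two detectors in their ground states, and suppose that each has the same monopole operator at all of its kicks. Tracing out $A$ leaves the terms with $s_i=r_i=\pm\gamma_A$ at the kicks of $A$, the two signs having equal weight. The coherence of $B$ between the eigenstates of $\hat\mu_B$ has $s_j=-r_j=\gamma_B$ at the kicks of $B$. Substituting in \eqref{Q} and averaging over the sign gives
\begin{equation}
P_B=\half(1-f\cos2\Theta),\qquad
f=\exp\Big[-2\gamma_B^2\Big\langle\Big(\sum_{j\in B}\hat\Phi_j\Big)^2\Big\rangle\Big],\qquad
\iu\Theta=\gamma_A\gamma_B\sum_{\substack{i\in A,\ j\in B\\ i<j}}[\hat\Phi_i,\hat\Phi_j].
\label{PBgen}
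\end{equation}
For one kick each this is \eqref{PBonce}. For the echo sequence it reproduces \eqref{PBecho}.

\section*{Appendix B: Bounds on the coefficients of a Gaussian detector on $S^2$}

For fixed $\kappa>0$, the function $I_\nu(\kappa)$ is positive and decreasing in $\nu>0$ \cite[\S10.37]{DLMF}. This gives (P1). As $\nu\to\infty$, $I_\nu(\kappa)\sim(\kappa/2)^\nu/\Gamma(\nu+1)$ \cite[\S10.41]{DLMF}, which gives (P4).

The coefficient $c_\ell$ is the mean of $P_\ell(\cos\theta)$ in the probability distribution $F$. Since $|P_\ell'|\le\ell(\ell+1)/2$ on $[-1,1]$,
\begin{equation}
1-c_\ell\le\frac{\ell(\ell+1)}2\int F\,(1-\cos\theta)\,d\Omega
=\frac{\ell(\ell+1)}2\left(1-\coth\kappa+\frac1\kappa\right)\le\frac{\ell(\ell+1)}{2\kappa}.
\end{equation}
This proves (P2) and, with $1-c_\ell^2\le2(1-c_\ell)$, the first part of \eqref{cfacts}. The second part is Parseval's identity, since $4\pi\int F^2d\Omega=\kappa\coth\kappa$.

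The Bessel recurrence gives $c_{j-1}-c_{j+1}=(2j+1)c_j/\kappa\ge(2j+1)c_{j+1}/\kappa$ for $j\ge1$. Hence $c_jc_{j+1}\le c_{j-1}c_j/[1+(2j+1)/\kappa]$. Iterating, and using $\ln(1+z)\ge z/(1+z)$, we find for $\ell\ge2$
\begin{equation}
c_\ell^2\le c_{\ell-1}c_\ell\le\prod_{j=1}^{\ell-1}\left(1+\frac{2j+1}\kappa\right)^{-1}\le\exp\left(-\frac{\ell^2-1}{\kappa+2\omega_\ell}\right).
\end{equation}
Here $\ell^2-1\ge\frac{12}{25}\omega_\ell^2$ and $\kappa+2\omega_\ell\le3\max(\kappa,\omega_\ell)$. Therefore $c_\ell\le\exp[-\frac2{25}\min(\omega_\ell^2/\kappa,\omega_\ell)]$, which implies (P3).

\section*{Appendix C: The alternating sum and the effect of a mass}

The spherical Bessel functions satisfy $\sum_\ell j_\ell(y)^2=\Si(2y)/2y$ \cite[Eq.~10.1.52]{AS}. Put $y=\iu\kappa$ and use $j_\ell(\iu\kappa)=\iu^\ell c_\ell\sinh\kappa/\kappa$. With $z=2\kappa$ and $\Shi z=\int_0^z(\sinh v/v)\,dv$, we obtain
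\begin{equation}
\sum_{\ell=0}^\infty(-1)^\ell c_\ell^2=\frac{z\Shi z}{2(\cosh z-1)}
=\frac12+\frac{R(z)}{2(\cosh z-1)},\qquad
R(z)=\sum_{m=0}^\infty\frac{z^{2m+2}}{(2m+1)\,(2m+2)!}\ge0 .
\end{equation}
Furthermore,
\begin{equation}
zR(z)=\sum_{m=0}^\infty\frac{2m+3}{2m+1}\,\frac{z^{2m+3}}{(2m+3)!}\le3(\sinh z-z)\le3(\cosh z-1),
\end{equation}
where the last step is $\ec^{-z}\ge1-z$. This proves \eqref{halfsum}.

For the massive field write $n_\ell=\ell+\half$ and $\omega_\ell=n_\ell+\varepsilon_\ell$. Then $0\le\varepsilon_\ell\le M^2/2n_\ell$ and $0\le1-n_\ell/\omega_\ell\le M^2/2n_\ell^2$. In \eqref{Wsphere} each term acquires a factor $n_\ell/\omega_\ell$ and oscillates with frequency $\omega_\ell$. We apply \eqref{PBgen} with $\gamma_A\gamma_B=2\pi^2$. The three ordered pairs of kicks have delays $\pi$, $\pi$ and $3\pi$, so
\begin{equation}
\Theta=\pi\sum_{\ell\le L}(-1)^\ell c_\ell^2\,\frac{n_\ell}{\omega_\ell}\left(2\cos\pi\varepsilon_\ell-\cos3\pi\varepsilon_\ell\right),\qquad
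-\ln f=\frac{2\gamma_B^2}\pi\sum_{\ell\le L}c_\ell^2\,\frac{n_\ell}{\omega_\ell}\sin^2\pi\varepsilon_\ell .
\end{equation}
Using $|2\cos v-\cos3v-1|\le9v^2/2$ and $\sum_\ell n_\ell^{-2}=\pi^2/2$, we find
\begin{equation}
|\Theta-\Theta_{M=0}|\le\frac{\pi^3M^2}4+\frac{9\pi^5M^4}{16},\qquad 1-f\le\frac{\pi^3\gamma_B^2M^4}4 .
\end{equation}
The change in $P_B$ is at most $\half(1-f)+|\Theta-\Theta_{M=0}|$, which gives \eqref{mass}.

\section*{Appendix D: Bounds for protocols with UV-independent events}

Fix sequences $s\ne r$, and let $J=\{j:\delta_j\ne0\}$. Note that $|\delta_j|=2\gamma_j$ for $j\in J$.

\emph{A lower bound on the noise.} Let $b_j(\omega)$ be nonincreasing functions with values in $[0,1]$. Suppose that $b_j\ge1/2$ for $\omega\le\nu$, for at least one $j\in J$. We claim that
\begin{equation}
\sum_{\omega_k\le\nu}\frac1{2\omega_k}\Big|\sum_{j\in J}\delta_jb_j(\omega_k)u_k(x_j)\ec^{\iu\omega_kt_j}\Big|^2\ge a_0\nu^{d-1}\qquad(\nu\ge\nu_0),
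\label{noise}
\end{equation}
where $a_0,\nu_0>0$ do not depend on the $b_j$. To see this, expand the square. The diagonal terms are nonnegative, and one of them is at least $\gamma_j^2w_\nu(0;x_j,x_j)$, which grows as $\nu^{d-1}$. Each product $b_ib_j$ is nonincreasing with values in $[0,1]$. By Abel's summation inequality, the term with $i\ne j$ is therefore bounded in modulus by
\begin{equation}
4\gamma_i\gamma_j\sup_{\nu'\le\nu}|w_{\nu'}(t_i-t_j;x_i,x_j)| .
\end{equation}
This is $o(\nu^{d-1})$ by \eqref{indep}, which proves the claim.

\emph{Proof of (i).} Without a bandlimit, $\hat V_s\ket0$ is, up to a phase, the coherent state with amplitudes $-\iu(2\omega_k)^{-1/2}\sum_js_jc_j(\omega_k)u_k(x_j)\ec^{\iu\omega_kt_j}$. Suppose that $s\ne r$ gave the same amplitudes. Let $\sigma$ be the smallest width in $J$, and let $J_0\subset J$ contain the kicks of that width. Dividing by $c_\sigma(\omega_k)$, we would have for every $k$
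\begin{equation}
\sum_{j\in J_0}\delta_ju_k(x_j)\ec^{\iu\omega_kt_j}
=-\sum_{j\in J\setminus J_0}\delta_j\frac{c_j(\omega_k)}{c_\sigma(\omega_k)}u_k(x_j)\ec^{\iu\omega_kt_j}.
\end{equation}
Take the squared modulus, divide by $2\omega_k$, and sum over $\omega_k\le\nu$. The left side is at least $a_0\nu^{d-1}$, by \eqref{noise} with $b_j=1$ on $J_0$ and $b_j=0$ elsewhere. The right side is $o(\nu^{d-1})$, by (P4) and the local Weyl law. This is a contradiction.

The $2^n$ coherent states are thus distinct, and hence linearly independent. Their Gram matrix $\Gamma_\infty(s,r)=\ec^{-Q_\infty(s,r)}$ has a smallest eigenvalue $\alpha>0$. The matrix $\Gamma_\Lambda$ is positive semidefinite with trace $2^n$. For $\epsilon=2^{-n}\alpha$ the matrix $\Gamma_\infty-\epsilon\Gamma_\Lambda$ is therefore positive semidefinite, and
\begin{equation}
\hat\rho_\infty-\epsilon\hat\rho_\Lambda=\sum_{s,r}(\Gamma_\infty-\epsilon\Gamma_\Lambda)(s,r)\,\hat E_s\hat\rho_0\hat E_r^\dagger\ge0 .
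\end{equation}

\emph{Proof of (ii).} We have $Q(s,s)=0$ and $\|\hat E_s\hat\rho_0\hat E_r^\dagger\|_1\le1$, so
\begin{equation}
\mathcal D\le\half\sum_{s\ne r}\left|\ec^{-Q_\infty(s,r)}-\ec^{-Q_\Lambda(s,r)}\right| .
\end{equation}
It suffices to bound each term for large $\Lambda$. There are two cases.

Suppose that $\sigma_j\le\Lambda^{-2/3}$ for some $j\in J$. By (P2), $c_j\ge1/2$ for $\omega\le\nu=\Lambda^{2/3}$. Equations \eqref{ReQ} and \eqref{noise} then give
\begin{equation}
\re Q_\infty\ge\re Q_\Lambda\ge\re Q_\nu\ge\half a_0\Lambda^{2/3},
\end{equation}
and both exponentials are at most $\exp(-a_0\Lambda^{2/3}/2)$ in modulus.

Otherwise $\sigma_j>\Lambda^{-2/3}$ for all $j\in J$. Then (P3) gives $c_j(\omega)\le\exp(-\omega^{2/3}/13)$ for $j\in J$ and $\omega>\Lambda$. Every nonzero term of \eqref{Q} contains such a $c_j$, and the other profile factor is at most $1$. The local Weyl law therefore gives
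\begin{equation}
\left|\ec^{-Q_\infty}-\ec^{-Q_\Lambda}\right|\le|Q_\infty-Q_\Lambda|
\le C\sum_{i=1}^n\sum_{\omega_k>\Lambda}\frac{u_k(x_i)^2}{2\omega_k}\,\ec^{-\omega_k^{2/3}/13}\le C'\ec^{-\Lambda^{2/3}/26}.
\end{equation}
No constant depends on the widths, the $\hat\mu_j$ or $\hat\rho_0$, so \eqref{nogo2} follows.

To see that the power is optimal for $d=2$, kick a single detector with a heat kernel profile of width $\sigma=\Lambda^{-2/3}$. The local Weyl law gives $W_{11}\le C/\sigma$. It also shows that the modes in $(\Lambda,2\Lambda]$ contribute at least $\exp(-4\Lambda^{2/3})$ to $W_{11}$ for large $\Lambda$. Since $P=\half[1-\exp(-2\gamma^2W_{11})]$, it follows that $S\ge\exp(-C'\Lambda^{2/3})$.

\section*{Appendix E: Conditions for UV-independence}

\emph{The sphere.} Here $w_\nu=(4\pi)^{-1}\sum_{\omega_\ell\le\nu}P_\ell(\cos\theta)\cos[(\ell+\half)t]$. For $0<\theta<\pi$ the Legendre polynomials tend to zero, so $w_\nu=o(\nu)$. For $\theta=\pi$ the summand is $-\sin[(\ell+\half)(t-\pi)]$, whose partial sums are bounded for each $t$. For $\theta=0$ the partial sums are bounded unless $t\in2\pi\mathbb Z$, in which case they grow linearly.

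\emph{General $\Sigma$.} Let $Z$ be the set of unit vectors $v$ at $x$ with $\exp_x(tv)=x'$ or $\exp_x(-tv)=x'$. This set is closed. We assume that it has measure zero and show that $w_\nu(t;x,x')=o(\nu^{d-1})$. The argument adapts the method of Sogge and Zelditch \cite{SZ}. It uses two standard facts \cite{Hormander,Sogge}.

First, if $\mathsf A$ is a classical pseudodifferential operator of order zero with principal symbol $\mathsf a$, then
\begin{equation}
\sum_{\omega_k\le\nu}|(\mathsf Au_k)(x)|^2=\frac{\nu^d}{(2\pi)^d}\int_{|\xi|\le1}|\mathsf a(x,\xi)|^2d\xi+O(\nu^{d-1}).
\label{weyl}
\end{equation}
The case $\mathsf A=1$ is the local Weyl law. Second, the singularities of the kernel of $\exp(\iu t\sqrt{-\nabla^2+V})$ propagate along the geodesic flow. In particular, suppose that the full symbol of $1-\mathsf A$ vanishes in a conic neighbourhood of $\{x\}\times Z$, where we identify vectors with covectors. Then the tempered distribution
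\begin{equation}
\mathcal K(\tau)=\sum_k\ec^{\iu\omega_k\tau}\,[(1-\mathsf A)u_k](x)\,u_k(x')
\end{equation}
is smooth near $\tau=t$.

Let $\varepsilon>0$. Since $Z$ is closed and has measure zero, we can choose such an $\mathsf A$ for which the integral in \eqref{weyl} is less than $\varepsilon^2$. Take $b\in C_c^\infty(0,1)$, with Fourier transform $\tilde b$, and consider
\begin{equation}
\mathcal B_\nu=\sum_kb(\omega_k/\nu)\,\ec^{\iu\omega_kt}u_k(x)u_k(x').
\end{equation}
Write $u_k(x)=(\mathsf Au_k)(x)+[(1-\mathsf A)u_k](x)$. By the Cauchy-Schwarz inequality and \eqref{weyl}, the first part contributes at most $C[\varepsilon+o(1)]\nu^d$, with $C$ independent of $\varepsilon$. The second part contributes
\begin{equation}
\frac\nu{2\pi}\int\tilde b\big(\nu(\tau-t)\big)\,\mathcal K(\tau)\,d\tau=O(1),
\end{equation}
because $\tilde b$ is a Schwartz function and $\mathcal K$ is smooth near $t$. As $\varepsilon$ was arbitrary, $\mathcal B_\nu=o(\nu^d)$.

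Now choose $b$ with $0\le b(y)\le1/(2y)$ and $b(y)=1/(2y)$ on $[\varepsilon,1-\varepsilon]$. Then $w_\nu$ differs from $\nu^{-1}\re\mathcal B_\nu$ only through the modes in $(0,\varepsilon\nu]$ and $[(1-\varepsilon)\nu,\nu]$. For $d\ge2$, the local Weyl law bounds their contribution by $[C\varepsilon+o(1)]\nu^{d-1}$. Letting $\varepsilon\to0$ proves \eqref{indep}.

\emph{Real analytic $\Sigma$.} If $t=0$ and $x\ne x'$, the set $Z$ is empty. If $t\ne0$, the map $v\mapsto\exp_x(tv)$ is analytic on the unit sphere of directions, which is connected for $d\ge2$. The preimage of $x'$ therefore either has measure zero or is the whole sphere.

In the latter case, lift the geodesics to the universal cover, starting from one lift $\tilde x$ of $x$. Their endpoints form a connected subset of the discrete fibre over $x'$, so they coincide. A geodesic cannot minimize distance beyond a point where it meets another of the same length from the same origin. Every point of the cover thus lies within distance $|t|$ of $\tilde x$. The cover is then compact, and the fundamental group of $\Sigma$ is finite. Consequently, if the fundamental group is infinite, all pairs of distinct events are UV-independent.

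\twocolumngrid

\end{document}
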